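# Heavy-Traffic Delay of Multicast with Incremental Redundancy over Erasure Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender multicasts a stream of packets to $n$ receivers over independent erasure channels with feedback. If transmissions succeed with probability $\gamma$ and packets arrive at rate $\gamma-\varepsilon$, a single receiver served by retransmissions has mean delay $(1-\gamma)/\varepsilon$. Network coding carries the same load to any number of receivers, but for three or more the known delay guarantees have order $1/\varepsilon^2$. Conjectures from 2008 and 2009 assert that order $1/\varepsilon$ is attainable. We prove that it is, under two requirements. (I) If packets may be decoded in any order, every receiver can have the single-receiver delay up to an additive term independent of the load. (II) If packets must be delivered in order, then as $\varepsilon\to0$ every receiver can have mean delay at most $C/\varepsilon$, where $C$ does not depend on $n$. In the same limit, the smallest mean delay for delivering a packet in order to all receivers is $(1-\gamma/2+o(1))(\ln n)/\varepsilon$, where $o(1)$ vanishes as $n$ grows. The lower bounds also hold for nonlinear codes.

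## I. Introduction

Retransmission is the simplest way to make an erasure link reliable. Suppose that packets arrive at rate $\lambda$ and each transmission succeeds with probability $\gamma$. Repeating the oldest packet until it is acknowledged (ARQ) gives mean delay $(1-\gamma)/\varepsilon$, where $\varepsilon=\gamma-\lambda$. With several receivers, repetition wastes slots on those that already hold the packet. Network coding removes this waste, because the sender can always find a linear combination that is new to every receiver that is behind [1]. However, a receiver that must wait for its backlog to vanish before solving its equations waits for a time of order $1/\varepsilon^2$.

For two receivers this wait can be avoided [2]. Sundararajan, Shah and Médard [3] proposed an algorithm for three receivers and conjectured from simulations that its decoding delay is $O(1/\varepsilon)$. Sundararajan, Sadeghi and Médard [4] made the corresponding conjecture for in-order delivery to any number of receivers; see also [5], [6]. Moving-window codes have delay $O(1/\varepsilon^2)$ uniformly in the number $n$ of receivers [7]. At a fixed load, the time to reach all receivers is known to grow like $\ln n$ [8]. To our knowledge, no scheme has been proved to reach order $1/\varepsilon$ for $n\ge3$.

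Our approach has a parallel in the work of Yang, Tan, Shroff and El Gamal [9], who studied a codeword of random length on a point-to-point erasure channel. They showed that a receiver that stores incomplete receptions and is sent incremental redundancy has a light-tailed delay. One of the exponents governing that tail is the decay rate of the codeword length multiplied by the speed at which the receiver gathers what it needs.

In a multicast stream, we treat all packets older than a chosen boundary as one codeword. The number of equations that a receiver lacks for this codeword has an exponential tail with decay rate of order $\varepsilon$. Ordinary network coding works off this deficit at a net speed $\varepsilon$, which explains the order $1/\varepsilon^2$. We supply the missing equations at a speed that depends on neither $\varepsilon$ nor $n$.

The difficulty is that there are almost no spare slots, so the redundancy must travel in transmissions that also help the receivers that do not need it. We add it to combinations of fresh packets that lagging receivers already know and the other receivers do not.

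Several tools are borrowed. Sorting transmissions by who received them, and comparing one receiver with a pair that pools its observations, come from work on the capacity of erasure broadcast channels [10], [11]. Adding packets that each lack one receiver appears in [2]. Choosing a vector outside several subspaces is used in [1], [12].

### Contribution

- For decoding in any order, we give a simple scheme whose mean delay exceeds that of a single ARQ link by an amount independent of the load.
- For delivery in order, we show that the optimal mean delay of each receiver has order $1/\varepsilon$, with a heavy-traffic constant bounded uniformly in $n$.
- For delivery in order to all receivers, we find the optimal heavy-traffic constant to first order in $n$. It is $(1-\gamma/2)\ln n$.

These results settle whether the order conjectured in [3], [4] can be attained. Our schemes are new, and we make no claim about the particular algorithms of those papers.

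Section II gives the model. Sections III and IV treat decoding in any order and delivery in order. Section V contains examples, and Section VI contains the proofs.

## II. System Model

Time is slotted. At the start of slot $t$ a packet arrives if $a_t=1$. Receiver $i\in\{1,\dots,n\}$ gets the transmission of slot $t$ if $s_{i,t}=1$. These indicators are independent Bernoulli variables with means $\lambda$ and $\gamma$, where $0<\lambda<\gamma<1$ and $n\ge2$. The sender learns all the $s_{i,t}$ at the end of slot $t$.

Packets are vectors of a fixed length over a field $\mathbb F_q$ with $q>n$. In each slot the sender transmits one such vector, which may be any function of the packets that have arrived. The choice of function may depend on arrival times, past feedback and private randomness. As in [1]–[5], it is described in a header whose cost is ignored.

A receiver has *decoded* a packet when its receptions determine that packet, whatever the contents of the packets. A packet is *delivered* to the receiver when it and all earlier packets are decoded.

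**Definition 1 (Delay of a packet).** For a packet arriving in slot $t$, let $D_i(t)$ be the number of slots after $t$ until it is delivered to receiver $i$. Let $D^*(t)=\max_iD_i(t)$. We write $\mathbb P_t$ and $\mathbb E_t$ for probability and expectation given $a_t=1$.

**Definition 2 (Mean delays).** Among the packets that have arrived by the end of slot $t$, let $N_i^{\rm dec}(t)$ count those not decoded by $i$. Let $N_i(t)$ count those not delivered to $i$, and put $N^*(t)=\max_iN_i(t)$. The corresponding mean delays $\bar D_i^{\rm dec}$, $\bar D_i$ and $\bar D^*$ are given by Little's formula,
$$\bar D=\limsup_{\tau\to\infty}\frac1{\lambda\tau}\sum_{t=1}^{\tau}\mathbb E N(t).$$

In particular, $\bar D_i^{\rm dec}\le\bar D_i\le\sup_t\mathbb E_tD_i(t)$ and $\bar D^*\le\sup_t\mathbb E_tD^*(t)$. Throughout, $\gamma$ is fixed, and limits as $\varepsilon\to0$ are taken with $n$ fixed.

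### Notations

**Notation 1.** Put
$$\delta=1-\gamma,\qquad \varepsilon=\gamma-\lambda,\qquad \eta=\frac{\gamma\delta}{1+\delta}.$$
Let $e_n$ be the expected maximum of $n$ independent standard normal variables. Recall that $e_n^2/(2\ln n)\to1$.

**Notation 2.** Let $A(u,t]$ and $S_i(u,t]$ be the numbers of arrivals and of receptions at $i$ in slots $u+1,\dots,t$. The backlog of a single ARQ link is
$$Q_i(t)=(Q_i(t-1)+a_t-s_{i,t})^+=\max_{0\le u\le t}\big(A(u,t]-S_i(u,t]\big),$$
with $Q_i(0)=0$. This birth–death chain moves up with probability $\lambda\delta$ and down with probability $(1-\lambda)\gamma$. Hence $\mathbb EQ_i(t)$ increases to $\lambda\delta/\varepsilon$.

**Notation 3.** In a linear scheme, we identify packets with unit vectors and transmissions with their coefficient vectors. We write $K_i$ for the current span of the vectors received by $i$.

Since $q>n$, a space over $\mathbb F_q$ cannot be covered by $n$ proper subspaces or cosets of them. We use this fact whenever we choose a vector that avoids one such set for each receiver.

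## III. Decoding in Any Order

Consider the following scheme. The sender keeps a *private list* for each receiver and one common *pool*.

1. In a slot with an arrival, it sends the new packet uncoded. If exactly one receiver misses it, the packet joins that receiver's list. Otherwise it joins the pool.
2. In a slot without an arrival, it chooses a combination $y$ of pool packets that is new to every receiver that has not decoded the whole pool. For each remaining receiver with a nonempty list, it adds the oldest packet of that list to $y$. It sends the sum. A packet leaves its list when it is decoded.

**Theorem 1.** *Every scheme has $\bar D_i^{\rm dec}\ge\delta/\varepsilon$. For all $\lambda<\gamma$ and all $i$, the scheme above has*
$$\bar D_i^{\rm dec}\le\frac{\delta}{\varepsilon}+\frac1{\delta\gamma^{2n}}.$$

*Proof:* See Section VI-B.

**Remark 1.** In heavy traffic, sharing the channel therefore costs nothing to first order. Almost all of a receiver's backlog sits in its private list, where it blocks the decoding of no other packet.

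## IV. Delivery in Order

Private lists are filled at the rate $\lambda\delta\gamma^{n-1}$, so for large $n$ a backlog stored in them is spread over a very long stretch of the stream. For in-order delivery we use a different construction, given in Lemma 3. It sends redundancy for old packets to any chosen set of receivers at a speed close to $\eta$, without slowing the others.

### A. Delivery to one receiver

**Theorem 2.** *There is a constant $C$, depending only on $\gamma$, with the following property. For every $n$ and all sufficiently small $\varepsilon$, some linear scheme satisfies*
$$\sup_t\mathbb E_tD_i(t)\le C/\varepsilon\qquad\text{for all }i.$$

*Proof:* See Section VI-C.

**Remark 2.** By Theorem 1, the optimal mean delivery delay has exact order $1/\varepsilon$ for every $n$. If the receivers have unequal success probabilities, each can discard receptions at random to emulate the smallest one. Our upper bounds then hold with $\gamma$ equal to that minimum.

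### B. Delivery to all receivers

**Theorem 3.** *For every $\xi>0$ there are $n_0$ and $c_0>0$ with the following property. For every $n\ge n_0$ and all sufficiently small $\varepsilon$, some linear scheme satisfies*
$$\sup_t\mathbb E_tD^*(t)\le(1+\xi)\,\frac{1+\delta}{2}\,\frac{\ln n}{\varepsilon}.$$
*Its delay is light-tailed: $\mathbb P_t[D^*(t)>d]\le C_ne^{-c_0\varepsilon d}$ for all $t$ and $d$, where $C_n$ does not depend on $\varepsilon$.*

*Proof:* See Section VI-D.

**Theorem 4 (Converse).** *For every $n\ge2$,*
$$\liminf_{\varepsilon\to0}\ \varepsilon\inf\bar D^*\ \ge\ \frac{1+\delta}{4}\,e_n^2,$$
*where the infimum is over all schemes, linear or not.*

*Proof:* See Section VI-E.

**Remark 3.** Since $e_n^2\sim2\ln n$, the two bounds agree to first order in $n$. The optimal constant is $\frac{1+\delta}{2}\ln n=(1-\gamma/2)\ln n$.

With $n$ separate ARQ links one would have $N^*=\max_iQ_i$. Lemma 2 and the limit (9) below then give the constant $\frac\delta2\ln n$. Sharing one channel thus multiplies this delay by $(2-\gamma)/(1-\gamma)$ in the limit.

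## V. Examples

**Example 1.** Let $n=3$, $\gamma=0.5$ and $\lambda=0.499$. A single ARQ link has mean delay $500$. By Theorem 1, the scheme of Section III has mean decoding delay at most $628$. For comparison, the mean time for a receiver's stationary backlog to vanish is $\lambda\delta/\varepsilon^2=249{,}500$.

**Example 2.** Let $\gamma=1/2$. Ignoring small margins, the rule of Lemma 3 sends $\ell$ fresh packets, then $\ell/2$ combinations of them, then $\ell/4$ combinations of those, and so on. This takes $2\ell$ slots.

Every reception is new to a receiver that is not lagging. A lagging receiver already knows a fraction $1-2^{-r}$ of the combinations in round $r+1$, and it uses those slots to receive redundancy for old packets. It collects
$$\frac{\ell}{2}\sum_{r\ge1}2^{-r}(1-2^{-r})=\frac\ell3$$
such equations, at speed $\eta=1/6$. The optimal constant for delivery to all receivers is $0.75\ln n$, against $0.25\ln n$ for separate links.

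## VI. Proofs

### A. Lemmas

Let $\omega$ consist of the arrival times, the erasures and the sender's random choices. For the lower bounds, take the packet contents to be independent and uniform. Let $H$ denote entropy over the contents for fixed $\omega$, in units of one packet. Let $Y_i^t$ be the vectors received by $i$ up to slot $t$, and put
$$U_i(t)=A(0,t]-H(Y_i^t).$$
This is a random variable, determined by $\omega$.

**Lemma 1.** *In every scheme, $0\le U_i(t)\le N_i^{\rm dec}(t)$, and for $u\le t$,*
$$U_i(t)\ge U_i(u)+A(u,t]-S_i(u,t].$$
*In particular, $U_i(t)\ge Q_i(t)$.*

*Proof:* The observation $Y_i^t$ is a function of $A(0,t]$ packets and determines the decoded ones. Hence $A(0,t]-N_i^{\rm dec}(t)\le H(Y_i^t)\le A(0,t]$. Each reception increases $H(Y_i^t)$ by at most one, which gives the displayed inequality. Maximizing over $u$ gives the last claim. ∎

For the upper bounds, divide time into *frames* of $L$ slots. *Batch* $f$ consists of the $A_f$ packets that arrive during frame $f-1$, with $A_1=0$. It is admitted for coding at the start of frame $f$. Let $S_{i,f}$ be the number of receptions at $i$ in frame $f$, and define
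$$Z_i(0)=0,\qquad Z_i(f)=\big(Z_i(f-1)+A_f-S_{i,f}\big)^+ .\tag{1}$$

**Lemma 2.**

1. *For $x>0$, $\mathbb P[Z_i(f)\ge x]\le e^{-\varepsilon x}$.*
2. *Fix $\theta\in(0,1/2]$. For all sufficiently small $\varepsilon$ and all $x_0,x_1>0$,*
$$\mathbb P\Big[\max_iZ_i(f)\ge\frac{x_0+x_1}{\varepsilon}\Big]\le \exp\Big(-\frac{2\theta(1-\theta)x_0}{\gamma\delta}\Big)+n\exp\Big(-\frac{2(1-\theta)^2x_1}{\gamma\delta}\Big).$$

*Proof:* We use Kingman's martingale bound [13]. If a random walk started at zero has i.i.d. steps $\zeta$ with $\mathbb Ee^{z\zeta}\le1$ for some $z>0$, it reaches level $x$ with probability at most $e^{-zx}$.

Replacing $A_1$ by an independent binomial variable can only increase $Z_i(f)$. After this change, $Z_i(f)$ is the maximum over $k\le f$ of the sum of $A_e-S_{i,e}$ over the last $k$ frames. It is therefore bounded by the maximum of a walk with steps $a-s$, where $a$ and $s$ are independent arrival and reception indicators.

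For part 1, put $\alpha=\lambda\delta/((1-\lambda)\gamma)$. Then $\mathbb E\alpha^{-(a-s)}=1$ and $\alpha\le1-\varepsilon$, which gives the bound.

For part 2, write
$$a-s=(a-\lambda-\theta\varepsilon)+(\lambda+\theta\varepsilon-s).$$
The first term gives one walk common to all receivers, and the second gives one walk per receiver. Their steps are bounded, have variance $\gamma\delta+o(1)$, and have means $-\mu$ with $\mu=\theta\varepsilon$ and $\mu=(1-\theta)\varepsilon$ respectively. For small $\varepsilon$, Taylor expansion gives $\mathbb Ee^{z\zeta}\le1$ at $z=2(1-\theta)\mu/(\gamma\delta)$. A union bound over the $n+1$ walks finishes the proof. ∎

Let $P_e$ be the span of batches $1,\dots,e$, with $P_0=\{0\}$. We say that receiver $i$ has
$$\dim(K_i+P_e)-\dim(K_i+P_{e-1})$$
*holes* in the admitted batch $e$. It has no holes in batches $1,\dots,b$ exactly when $P_b\subseteq K_i$, that is, when these batches are delivered.

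Receiving a vector $x\notin K_i$ removes exactly one hole. That hole lies in the first batch $e$ for which $x\in K_i+P_e$. The number of holes in an admitted batch never increases.

In frame $f$ the sender will choose a *boundary* $b<f$ and a set $G$ of receivers, each having a hole in batches $1,\dots,b$. These choices do not depend on batch $f$. A *repair* is a reception at a member of $G$ that removes a hole in batches $1,\dots,b$. The frame is *cut* if some member of $G$ loses its last such hole during the frame. A receiver can do this only once for each $b$, so at most $n$ frames with a given boundary are cut.

**Lemma 3.** *For every $\theta\in(0,1/2]$ there are $L$ and $\varepsilon_0>0$, depending on $n,\gamma,\theta$, and a linear rule for coding a frame such that the following hold for $\varepsilon\le\varepsilon_0$.*

1. *Every reception at a receiver that has a hole removes one hole. Either the reception is a repair, or the hole lies in the newest batch in which that receiver has a hole.*
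2. *Given the earlier batches, the earlier frames and the choice of $(b,G)$, the frame is **good** with probability at least $1-\theta$. In a good frame that is not cut, every member of $G$ gets at least $(1-\theta)\eta L$ repairs.*

By part 1, receiver $i$ has exactly $Z_i(f)$ holes at the end of frame $f$, however $b$ and $G$ are chosen.

*Proof:* Since $\gamma^2\sum_{r\ge1}\delta^r(1-\delta^r)=\eta$, we can fix $\beta\in(0,1)$ and an integer $R$ such that, with $\delta'=(1-\beta)\delta$,
$$(1-\beta)\gamma^2\sum_{r=1}^{R-1}(\delta')^r(1-\delta^r)>(1-\theta)\eta.\tag{2}$$
Put $\varepsilon_0=\beta\gamma/2$ and $\ell=\lfloor(1-\beta)\gamma L\rfloor$.

*The rule.* The frame consists of up to $R$ rounds, followed by a final stage. If $A_f<\ell$, the rounds are skipped.

Each round has a list of *symbols*, which are vectors in the span of batch $f$. Each symbol carries a *label*, which is a subset of $G$. The symbols of round 1 are the first $\ell$ packets of the batch, with empty labels.

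A symbol $v$ is sent in one slot as $v+o$, where $o\in P_b$ is chosen so that $v+o\notin K_i$ for all $i\in G$. Such an $o$ exists because the excluded values for $i$ form either the empty set or a coset of the proper subspace $K_i\cap P_b$. The members of $G$ that receive the slot are then added to the label of $v$.

At the end of a round $r<R$, group its symbols by label. If some $j\notin G$ missed fewer than $\delta'|\Gamma|$ symbols of some group $\Gamma$, stop the rounds. Otherwise choose $\lfloor\delta'|\Gamma|\rfloor$ new symbols in the span of each group $\Gamma$, as specified below, and give them the label of $\Gamma$. These form round $r+1$ and are sent group by group in a fixed order.

The rounds also stop as soon as the frame is cut. They occupy at most $\ell\sum_{r\ge0}\delta^r\le L$ slots.

In each slot of the final stage, consider every receiver $i$ that has a hole, and let $e_i$ be its newest batch with a hole. Then $K_i+P_{e_i}=P_f$ and $K_i+P_{e_i-1}\ne P_f$. Send a vector of $P_f$ that lies outside all the subspaces $K_i+P_{e_i-1}$. Part 1 holds for these slots.

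*Receivers outside $G$.* We maintain the following invariant. For each $j\notin G$, at the start of each round, the symbols of that round are linearly independent modulo $K_j+P_{f-1}$. This holds in round 1 because $K_j\subseteq P_{f-1}$.

Suppose it holds in round $r$, and let $E_j$ be the space $K_j+P_{f-1}$ at the end of that round. The symbols that $j$ received lie in $E_j$, and those that it missed are independent modulo $E_j$. So the spans of the groups, taken modulo $E_j$, form a direct sum, and the summand for $\Gamma$ has dimension at least $\delta'|\Gamma|$.

Choose the new symbols of $\Gamma$ one at a time. For every $j\notin G$, each must lie outside the span of $E_j$ and the symbols already chosen from $\Gamma$. This excludes at most $n$ proper subspaces of the span of $\Gamma$, so the choice is possible and the invariant is preserved. It follows that every reception at $j$ during the rounds removes a hole of batch $f$.

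*Receivers in $G$.* Let $i\in G$ receive $v+o$, which is not in $K_i$. If $v\notin K_i+P_{f-1}$, a hole of batch $f$ is removed.

Otherwise, comparing coordinates in batch $f$ shows that $v$ is a combination of symbols that $i$ received earlier in this frame. Those symbols lie in $K_i+P_b$. Hence $v+o\in K_i+P_b$, and the reception is a repair. This proves part 1.

By induction on the rounds, if $i$ is in the label of $v$, then $v\in K_i+P_b$. Receiving a symbol whose label already contains $i$ is therefore a repair.

*Counting repairs.* If the stop at a cut is ignored, the group sizes and labels depend only on $G$ and the erasures of this frame. Consider this process as $L\to\infty$.

By induction and the law of large numbers, the number of round-$r$ symbols that have label $T$ after transmission is
$$\ell(\delta')^{r-1}(1-\delta^r)^{|T|}\,\delta^{r(|G|-|T|)}+o(L)$$
in probability. Within a round, the erasures of $j\notin G$ are independent of the grouping. So $j$ misses a fraction $\delta+o(1)>\delta'$ of each group, and all $R$ rounds are completed with probability tending to one.

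In round $r+1$, a member $i$ of $G$ receives $\gamma\ell(\delta')^r(1-\delta^r)+o(L)$ symbols whose labels already contain $i$. By (2), their total exceeds $(1-\theta)\eta L$ with probability tending to one.

Call the frame good if $G$ is empty, or if $A_f\ge\ell$ and this process completes all rounds and gives that many receptions to every member of $G$. For $f\ge2$ we have $\mathbb P[A_f\ge\ell]\to1$, uniformly in $\varepsilon\le\varepsilon_0$. For $f=1$ the set $G$ is empty. There are finitely many sets $G$, so a sufficiently large $L$ gives part 2. ∎

Below we repeatedly use the following form of Chernoff's bound. If each of $m$ successive events has conditional probability at least $p$ given the past, then fewer than $mp/2$ of them occur with probability at most $e^{-mp/8}$.

### B. Proof of Theorem 1

The lower bound follows from Lemma 1 and $\mathbb EQ_i(t)\to\lambda\delta/\varepsilon$.

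For the scheme, let $F_i(t)$ be the number of pool packets minus the dimension of the space of pool combinations known to $i$. Every packet in another receiver's list is known to $i$. So in a slot without an arrival, a reception has the following effect.

- If $F_i>0$, the receiver cancels the list packets and learns $y$, so $F_i$ falls by one.
- If $F_i=0$, it cancels $y$ and the other list packets, and decodes the oldest packet of its own list if there is one.

Hence $F_i(t)$ plus the length of the list of $i$ obeys the recursion for $Q_i(t)$. In particular, the list has length at most $Q_i(t)$.

The process $F_i$ is a birth–death chain. Its upward probability is $p_+=\lambda\delta(1-\gamma^{n-1})$ and its downward probability is $p_-=(1-\lambda)\gamma$. Their difference is
$$\nu=p_--p_+=\varepsilon+\lambda\delta\gamma^{n-1}\ge\delta\gamma^n.$$

Let $\sigma(t)$ be the time since $F_i$ was last zero. The receiver knew the whole pool at that time, so
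$$N_i^{\rm dec}(t)\le Q_i(t)+\sigma(t).$$

Couple $F_i$ with a stationary copy driven by the same indicators. The copy dominates $F_i$, so $\sigma(t)$ is at most the time since the copy was last zero. By reversibility, that time has the law of the hitting time of zero from stationarity.

The stationary mean is $p_+/\nu$, and the mean hitting time from state $x$ is $x/\nu$. Thus
$$\mathbb E\sigma(t)\le \frac{p_+}{\nu^2}\le\frac{\lambda}{\delta\gamma^{2n}}.$$
Adding $\mathbb EQ_i(t)\le\lambda\delta/\varepsilon$ and dividing by $\lambda$ gives the result. ∎

### C. Proof of Theorem 2

Use Lemma 3 with $\theta=1/2$, and put $J=\lceil1/(\varepsilon L)\rceil$. Take $\varepsilon$ small enough that $J\ge4n$, $JL\le2/\varepsilon$ and $\lambda\ge\gamma/2$.

For each frame $f$, independently draw a level $k\ge1$ with probability $2^{-k}$. Let the boundary be the largest multiple of $4^kJ$ that is less than $f$. Let $G$ contain all receivers with a hole up to that boundary.

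Fix a slot $t$, and let $f_0$ be the batch for arrivals in that slot. Fix $k$, and let $u$ be the smallest multiple of $4^kJ$ with $u\ge f_0$. Among frames $u+1,\dots,u+4^kJ$, every frame of level $k$ has boundary $u$.

Each of these $4^kJ$ frames is good and of level $k$ with conditional probability at least $2^{-k-1}$. Except with probability $\exp(-2^{k-4}J)$, at least $2^{k-2}J$ of them are. At most $n$ of those are cut, so at least $2^{k-3}J$ remain.

Suppose that this happens and that $i$ still has a hole in batches $1,\dots,u$ after frame $u+4^kJ$. Then $i$ belonged to $G$ in all those frames, and each gave it at least $\eta L/2$ repairs. Therefore
$$Z_i(u)\ge2^{k-4}\eta JL\ge2^{k-4}\eta/\varepsilon.$$
By Lemma 2, this has probability at most $\exp(-2^{k-4}\eta)$.

Frame $u+4^kJ$ ends at most $3\cdot4^kJL$ slots after $t$. Conditioning on $a_t=1$ multiplies probabilities by at most $1/\lambda\le2/\gamma$. Since $J\ge\eta$, we obtain
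$$\mathbb P_t\big[D_i(t)>6\cdot4^k/\varepsilon\big]\le\frac4\gamma\exp(-2^{k-4}\eta).$$
Summing over $k$ gives
$$\varepsilon\,\mathbb E_tD_i(t)\le24+\frac{72}{\gamma}\sum_{k\ge1}4^k\exp(-2^{k-4}\eta).$$
The right side is finite and depends only on $\gamma$. ∎

### D. Proof of Theorem 3

Fix $0<\theta\le\eta/4$, and take $L$ from Lemma 3. A *block* consists of $J=\lceil1/(\varepsilon L)\rceil$ consecutive frames together with their batches. Thus $\varepsilon JL\to1$ as $\varepsilon\to0$. Blocks with index at most zero are empty. Put
$$J_1=\lceil\theta J\rceil,\qquad c=(1-4\theta)(1-\theta)\eta JL,\qquad\kappa=\theta\eta/16,$$
$$z=\Big(\theta+\frac{\gamma\delta}{2(1-\theta)^3}\Big)\ln n,\qquad W=\Big\lceil\frac{z}{(1-4\theta)(1-\theta)\eta}\Big\rceil.$$
Then $Wc\ge z/\varepsilon$. Take $\varepsilon$ small enough that $J_1\ge8n$, $JL\le2/\varepsilon$ and $\lambda\ge\gamma/2$.

**The schedule.** The sender keeps a pointer $b^*$, initially $-W$. Block $B$ is run as follows.

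- In its *first part*, consisting of $J_1$ frames, the boundary is the end of block $b^*$. The set $G$ contains all receivers with a hole up to this boundary.
- In its *second part*, consisting of the remaining frames, the boundary is the end of block $B-W$. The set $G$ contains the receivers that have a hole up to this boundary and have had fewer than $c$ repairs in block $B$.
- At its end, if no receiver has a hole in blocks up to $b^*$, set $b^*=B-W$ and call $B$ a *reset*. We also count $0$ as a reset.

All repairs in block $B$ remove holes in blocks up to $B-W$. The choice of $\theta$ gives $J_1L\le c+L$, so a receiver gets at most $c+L$ repairs in a block.

We record one consequence of Lemma 3. Suppose that $m\ge1$ first parts use the same boundary and contain at least $mJ_1/4$ good frames. A receiver that still has a hole up to this boundary afterwards must have had at least
$$\big(mJ_1/4-n\big)\eta L/2\ \ge\ \kappa m/\varepsilon\tag{3}$$
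repairs in them.

Fix a slot $t$ whose batch lies in block $B_0$, and put $v=B_0+W$.

**Step 1: a tail bound.** Let $\mathcal H(B,m)$ be the event that $B$ is a reset and none of $B+1,\dots,B+m$ is. On this event, either the $m$ first parts contain fewer than $mJ_1/4$ good frames, or (3) gives $Z_i(BJ)\ge\kappa m/\varepsilon$ for some $i$. Chernoff's bound and Lemma 2 give
$$\mathbb P[\mathcal H(B,m)]\le(n+1)e^{-\kappa m}.$$

The first reset at or after $v$ sets $b^*\ge B_0$. By the next reset, block $B_0$ is delivered to everyone. If that takes longer than the end of block $v+2m$, one of the following holds:

- $\mathcal H(v-j,m+j)$ for some $j\ge1$;
- $\mathcal H(B,m)$ for some $B\in\{v,\dots,v+m\}$.

A union bound yields, for $m\ge1$,
$$\mathbb P_t\big[D^*(t)>(W+2m+2)JL\big]\le\frac2\gamma(n+1)\Big(m+1+\frac1\kappa\Big)e^{-\kappa m}.\tag{4}$$
This proves the tail bound in the theorem, with $c_0=\kappa/5$.

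**Step 2: a likely event.** Put $\varphi=\varepsilon^{-2/3}$. Let $\mathcal E$ be the event that the following hold.

(a) $Z_i((B_0-1)J)<Wc$ and $Z_i(B_0J)<Wc$ for all $i$.

(b) In every block with positive index between $B_0-W$ and $v+1$:

- the first part has at least $J_1/4$ good frames;
- the second part has at least $(1-4\theta)J+n$ good frames;
- for all $i$ and $k\le J$, the sum of $A_f-S_{i,f}$ over the last $k$ frames of the block is at most $\varphi$.

Apply Lemma 2 with $x_0=\theta\ln n$ and $x_1=z-x_0$. It shows that (a) fails with probability at most $4n^{-\theta^2}$.

The number of blocks in (b) does not depend on $\varepsilon$. The first two conditions in (b) hold with probability tending to one by the law of large numbers, since $(1-\theta)^2>1-4\theta$. The third does so by Kolmogorov's inequality, since the sums have nonpositive mean and variance at most $1/\varepsilon$. Hence, uniformly in $t$,
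$$\mathbb P[\mathcal E^c]\le4n^{-\theta^2}+o(1)\qquad(\varepsilon\to0).\tag{5}$$

**Step 3: the delay on $\mathcal E$.** Fix a receiver. At the end of block $B$, let $x_B$ be its number of holes in block $B$, and let $y_B$ be its number of holes in blocks up to $B-W$. Let $r_B$ be its number of repairs in block $B$. We consider only the blocks covered by (b), and we put $x_B=0$ for $B\le0$.

First,
$$x_B\le r_B+\varphi\le c+L+\varphi.$$
To see this when $x_B>0$, take the last moment at which the receiver had no hole in block $B$. This moment immediately precedes the admission of a batch. By Lemma 3, every later reception in the block either is a repair or removes a hole of block $B$. The third condition in (b) now gives the bound.

Second, $y_B>0$ implies $r_B\ge c$. Otherwise the receiver would belong to $G$ throughout the second part. At least $(1-4\theta)J$ of those frames are good and not cut, and they would give it at least $c$ repairs.

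Together, these facts show that whenever $y_B>0$ and $B\ge B_0$,
$$y_B\le y_{B-1}+x_{B-W}-c\le y_{B-1}+L+\varphi.\tag{6}$$

Now let $B\in\{v-1,v\}$. Suppose that $y_{B-W+1},\dots,y_B$ were all positive. These $W$ blocks would then contain at least $Wc$ repairs. Each would remove a hole that was present at the end of block $B-W$, contradicting (a). So one of these values is zero, and (6) gives
$$y_B\le W(L+\varphi)<\kappa/\varepsilon$$
for all sufficiently small $\varepsilon$.

At the start of block $v$, every receiver has at most its own $y_{v-1}$ holes in blocks up to $b^*$. By (3) with $m=1$, the first part removes them all. So $v$ is a reset, and $b^*$ becomes $B_0$.

The same argument, using $y_v$, shows that block $B_0$ is delivered to everyone during block $v+1$. Thus $D^*(t)\le(W+3)JL$ on $\mathcal E$.

**Step 4: the mean.** Put $m_0=\lceil(3/\kappa)\ln n\rceil$. Combining Step 3, (4) and (5) gives
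$$\limsup_{\varepsilon\to0}\varepsilon\sup_t\mathbb E_tD^*(t)\le W+3+\frac8\gamma(W+2m_0+2)n^{-\theta^2}+\frac4\gamma(n+1)\sum_{m\ge m_0}\Big(m+1+\frac1\kappa\Big)e^{-\kappa m}.$$
For fixed $\theta$, the right side is $W+O(1)$ as $n\to\infty$. Finally,
$$\lim_{\theta\to0}\lim_{n\to\infty}\frac W{\ln n}=\frac{\gamma\delta}{2\eta}=\frac{1+\delta}2.$$
Choosing $\theta$ small and then $n_0$ large completes the proof. ∎

### E. Proof of Theorem 4

Take any scheme with finite $\bar D^*$. Fix $\theta\in(0,1]$ and assume $\lambda\ge\gamma/2$.

**Step 1: one receiver against a pair.** Let $M_u$ be the packets that arrive by slot $u$. For $t\ge u$ and $i\ne j$, put
$$I_i^u(t)=H(Y_i^t\mid M_u),\qquad I_{ij}^u(t)=H(Y_i^t,Y_j^t\mid M_u).$$
Both vanish at $t=u$.

Let $X_t$ be the vector sent in slot $t$. By the chain rule, $I_i^u$ increases in slot $t$ by
$$g_i=H(X_t\mid Y_i^{t-1},M_u)$$
if $i$ receives the slot, and is otherwise unchanged. Similarly, $I_{ij}^u$ increases by
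$$g_{ij}=H(X_t\mid Y_i^{t-1},Y_j^{t-1},M_u)$$
if at least one of $i,j$ receives the slot, and is otherwise unchanged.

We have $0\le g_{ij}\le g_i\le1$, and both quantities are determined before the erasures of slot $t$. The two reception probabilities are $\gamma$ and $1-\delta^2=(1+\delta)\gamma$. Therefore
$$\Xi_{ij}^u(t)=I_{ij}^u(t)-(1+\delta)I_i^u(t)-\theta A(u,t]$$
has increments in $[-3,1]$ with conditional mean at most $-\theta\lambda$.

The Azuma–Hoeffding inequality gives, for $x\ge0$ and $1\le k\le t$,
$$\mathbb P\big[\Xi_{ij}^{t-k}(t)\ge x\big]\le\exp\Big(-\frac{(x+\theta\lambda k)^2}{8k}\Big).$$
Integrating over $x$ and summing over $k$, we obtain
$$\mathbb E\max_{u\le t}\big(\Xi_{ij}^u(t)\big)^+\le C_\theta,\tag{7}$$
where $C_\theta$ depends only on $\theta$ and $\gamma$.

**Step 2: unequal backlogs force a long queue.** For fixed $\omega$, let $u\le t$ be the last slot such that $M_u$ is delivered to all receivers by time $t$. Then $N^*(t)=A(u,t]$.

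Every $Y_i^t$ determines $M_u$, so $H(Y_i^t)=A(0,u]+I_i^u(t)$. Equivalently,
$$I_i^u(t)=N^*(t)-U_i(t).$$
Substituting this into $I_j^u(t)\le I_{ij}^u(t)$ gives
$$(\delta+\theta)N^*(t)\ge(1+\delta)U_i(t)-U_j(t)-\Xi_{ij}^u(t).$$
Choose distinct $i$ and $j$ that attain the largest and the smallest $U$. By (7),
$$(\delta+\theta)\,\mathbb EN^*(t)\ge(1+\delta)\,\mathbb E\max_iU_i(t)-\mathbb E\min_jU_j(t)-n^2C_\theta.\tag{8}$$

**Step 3: the backlogs are unequal.** For an integer $h\ge1$, put
$$\chi_h=\mathbb E\max_i\big(A(0,h]-S_i(0,h]\big),\qquad m(t)=\mathbb E\min_jU_j(t)\ge0.$$
Lemma 1 gives $\mathbb E\max_iU_i(t)\ge m(t-h)+\chi_h$ for $t>h$. Insert this in (8) and sum over $h<t\le\tau$. The terms involving $m$ contribute at least
$$-\sum_{t=\tau-h+1}^{\tau}m(t).$$

Since $m(t)\le\mathbb EN^*(t)$ and $\bar D^*$ is finite, the averages of $m$ are bounded. The last sum is therefore bounded along some sequence $\tau\to\infty$. Dividing by $\tau$ gives
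$$(\delta+\theta)\lambda\bar D^*\ge(1+\delta)\chi_h-n^2C_\theta.$$
The right side does not depend on the scheme.

Take $h=\lfloor y/\varepsilon^2\rfloor$ with $y=\gamma\delta e_n^2/4$. We have
$$\chi_h=-\varepsilon h+\mathbb E\max_i\big(\gamma h-S_i(0,h]\big).$$
After division by $\sqrt h$, the variables inside the maximum have bounded second moments. The central limit theorem therefore gives
$$\lim_{\varepsilon\to0}\varepsilon\chi_h=-y+e_n\sqrt{\gamma\delta y}=\frac{\gamma\delta e_n^2}4.\tag{9}$$
Hence
$$\liminf_{\varepsilon\to0}\varepsilon\inf\bar D^*\ge\frac{(1+\delta)\,\delta\, e_n^2}{4(\delta+\theta)}.$$
Letting $\theta\to0$ completes the proof. ∎

## VII. Conclusion

We have shown that multicast with feedback over erasure channels can have delay of order $1/\varepsilon$ for any number of receivers. When packets may be decoded in any order, each receiver has the delay of a private ARQ link up to a bounded term. When they must be delivered in order, incremental redundancy for old packets can be sent at speed close to $\gamma\delta/(1+\delta)$ to any set of receivers at once. This gives each receiver a heavy-traffic constant bounded uniformly in $n$. It also gives the optimal constant $(1-\gamma/2+o(1))\ln n$ for reaching all receivers.

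Theorems 2 and 3 are asymptotic. Their frames sort symbols into as many as $2^n$ groups, so the range of $\varepsilon$ in which they apply shrinks quickly as $n$ grows. We have not determined the best delay when $n$ and $1/\varepsilon$ grow together, or the exact in-order constant for a fixed $n$.

## References

[1] J. K. Sundararajan, D. Shah and M. Médard, "ARQ for network coding," in *Proc. IEEE ISIT*, 2008.

[2] M. Durvy, C. Fragouli and P. Thiran, "Towards reliable broadcasting using ACKs," in *Proc. IEEE ISIT*, 2007.

[3] J. K. Sundararajan, D. Shah and M. Médard, "Online network coding for optimal throughput and delay – the three-receiver case," in *Proc. ISITA*, 2008.

[4] J. K. Sundararajan, P. Sadeghi and M. Médard, "A feedback-based adaptive broadcast coding scheme for reducing in-order delivery delay," in *Proc. NetCod*, 2009.

[5] J. K. Sundararajan, D. Shah, M. Médard and P. Sadeghi, "Feedback-based online network coding," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

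[6] A. Fu, P. Sadeghi and M. Médard, "Dynamic rate adaptation for improved throughput and delay in wireless network coded broadcast," *IEEE/ACM Trans. Netw.*, vol. 22, 2014.

[7] F. Wu, Y. Sun, Y. Yang, K. Srinivasan and N. B. Shroff, "Constant-delay and constant-feedback moving window network coding for wireless multicast: Design and asymptotic analysis," *IEEE J. Sel. Areas Commun.*, vol. 33, 2015.

[8] R. Cogill and B. Shrader, "Multicast queueing delay: Performance limits and order-optimality of random linear coding," *IEEE J. Sel. Areas Commun.*, vol. 29, 2011.

[9] Y. Yang, J. Tan, N. B. Shroff and H. El Gamal, "Delay asymptotics with retransmissions and incremental redundancy codes over erasure channels," arXiv:1202.4661, 2012.

[10] L. Georgiadis and L. Tassiulas, "Broadcast erasure channel with feedback – capacity and algorithms," in *Proc. NetCod*, 2009.

[11] C.-C. Wang, "On the capacity of 1-to-K broadcast packet erasure channels with channel output feedback," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

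[12] S. Jaggi, P. Sanders, P. A. Chou, M. Effros, S. Egner, K. Jain and L. Tolhuizen, "Polynomial time algorithms for multicast network code construction," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[13] J. F. C. Kingman, "A martingale inequality in the theory of queues," *Proc. Cambridge Philos. Soc.*, vol. 60, 1964.
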